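\documentclass[11pt]{article}
\usepackage{times}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}

\newcommand{\R}{\mathbb R}
\newcommand{\p}{\partial}
\newcommand{\ve}{\varepsilon}
\newcommand{\la}{\lambda}
\newcommand{\al}{\alpha}
\newcommand{\dl}{\delta}
\newcommand{\om}{\omega}
\newcommand{\bv}{\mathbf v}
\newcommand{\bu}{\mathbf u}
\newcommand{\bw}{\mathbf w}
\newcommand{\ba}{\mathbf a}
\newcommand{\bb}{\mathbf b}
\newcommand{\bz}{\mathbf z}
\newcommand{\tv}{\tilde{\mathbf v}}
\newcommand{\bphi}{\boldsymbol\varphi}
\newcommand{\mcD}{\mathcal D}
\newcommand{\mcS}{\mathcal S}
\newcommand{\mcN}{\mathcal N}
\newcommand{\mcV}{\mathcal V}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\curl}{curl}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator*{\esssup}{ess\,sup}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{remark}{Remark}[section]
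\numberwithin{equation}{section}

\title{On the Ladyzhenskaya--Solonnikov problems\\ for steady non-Newtonian fluids: a short proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a short proof of the theorems of Yang and Yin on steady non-Newtonian flows in domains with outlets to infinity: solutions exist for arbitrary fluxes, and are unique for small fluxes under suitable conditions. One energy inequality and a stopping rule cover outlets of bounded and of unbounded width, and both shear-thinning and shear-thickening fluids. No differential inequality and no regularity theory is used. Several restrictions on the exponent and on the outlets turn out to be unnecessary.
\end{abstract}

\section{Introduction}

Consider a steady incompressible flow in a domain $\Omega\subset\R^d$ $(d=2,3)$ that consists of a bounded junction $\Omega_0$ and outlets $\Omega_1,\dots,\Omega_N$ running to infinity. The flux $\al_i$ through $\Omega_i$ does not depend on the cross section, and $\sum_i\al_i=0$. For straight outlets, Leray's problem asks for a Navier--Stokes flow that tends to a Poiseuille flow in each of them. C.\,J.~Amick \cite{Am} solved it for small fluxes. O.\,A.~Ladyzhenskaya and V.\,A.~Solonnikov \cite{LS} replaced the condition at infinity by a bound on the growth of the Dirichlet integral. They proved existence for all fluxes and uniqueness for small ones, for outlets of bounded width (Problem~I) and for outlets that may widen (Problem~II). Their main tool, a differential inequality of Saint-Venant type, remains in use in recent work such as \cite{GKRS}. For plane channels of unbounded width see also \cite{LiSha}.

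For the non-Newtonian fluids considered here, the viscous stress is $\mcS(\mcD\bv)$, where
\begin{equation}
\mcS(D)=\mu_0D+\mu_1|D|^{p-2}D,\qquad \mu_0\ge0,\quad \mu_1>0,\quad p>1,
\end{equation}
and $\mcD\bv$ is the symmetric part of $\nabla\bv$. E.~Maru\v si\'c-Paloka \cite{MP} treated Leray's problem for $\mu_0=0$, $p>2$ and small flux. G.\,J.~Dias and M.\,M.~Santos \cite{DS} solved Problem~I for the same fluids and arbitrary flux. J.~Yang and H.~Yin \cite{YY} then treated both problems, for $\mu_0>0$ as well as for $\mu_0=0$. Their main results are Theorems 6.1 and 7.3 (existence) and Theorems 6.2 and 7.4 (uniqueness). Their proof needs a fractional interior regularity theorem in order to pass to the limit. It also derives the Saint-Venant inequality separately for each problem and each range of parameters, with different barriers for the global and the local estimates.

In this paper the four theorems are proved together, as Theorems \ref{exist} and \ref{unique} below. For $\mu_0>0$ we obtain more in Problem~II. Existence holds for all $p>1$ and all Lipschitz widths, whereas \cite{YY} needs two further conditions on the widths when $p<\frac{4+2d}{3d}$. Uniqueness holds for $d=2,3$ and all $p>1$, whereas \cite{YY} needs $d=3$ and $p\ge\frac{13}9$.

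The idea of the proof is as follows. Cut each outlet into cells about as long as they are wide, and call a cell \emph{good} if its energy is at most a fixed multiple of the energy needed to carry the flux through it. The energy inequality bounds the energy of a connected family of cells by the flux-carrying energy, plus nonlinear terms on the adjacent cells. Those terms are the whole difficulty. We enlarge the family until all adjacent cells are good. Then the nonlinear terms are bounded by definition, and the enlargement costs nothing, since each added cell contributes more to the left side than to the right. This gives the global and the local energy bounds in one step.

Stopping rules of this kind are familiar from the Calder\'on--Zygmund decomposition; we have not seen one used for these problems. The other ingredients are known. The flux carrier follows Hopf's method in the form of \cite{SP}, and the use of the divergence equation to handle the pressure comes from \cite{LS}. Local monotonicity is used for the passage to the limit in \cite{DS}. The weighted H\"older inequality in the uniqueness proof for $\mu_0=0$ is from \cite{MP}.

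The two problems are stated in \S2. In \S3 we collect estimates on a single cell. In \S4 we prove the energy inequality and solve the truncated problems. The stopping argument is in \S5, and the main theorems are proved in \S6.

\section{Formulation of the Ladyzhenskaya--Solonnikov problems}

Let $\Omega$ be a domain with locally Lipschitz boundary. It is the disjoint union of a bounded Lipschitz domain $\Omega_0$ and outlets $\Omega_i=\{(t,y):t\ge0,\ y\in\Sigma_i(t)\}$, $1\le i\le N$, each written in its own Cartesian coordinates. Moving the origins if necessary, we suppose that the outlets continue disjointly into $\Omega_0$ down to $t=-1$. Their lateral boundaries belong to $\p\Omega$. We assume that each continued outlet is the image of a round one,
\begin{equation}\label{geom}
\{(t,\xi):t>-1,\ |\xi|<g_i(t)\},
\end{equation}
under a bi-Lipschitz map $(t,\xi)\mapsto(t,\psi_i(t,\xi))$. Here $g_i$ is Lipschitz and $\inf g_i>0$. Given numbers $\al_i$ with $\sum_i\al_i=0$, we put $\al=\max_i|\al_i|$ and study
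\begin{equation}\label{sys}
\begin{cases}
-\dv\mcS(\mcD\bv)+\bv\cdot\nabla\bv+\nabla\pi=0,\quad \dv\bv=0&\text{in }\Omega,\\
\bv=0&\text{on }\p\Omega,\\
\int_{\Sigma_i(t)}\bv\cdot\mathbf e_1\,dy=\al_i&\text{for }1\le i\le N.
\end{cases}
\end{equation}
Throughout the paper, one of the following is assumed:
\begin{equation}\label{range}
\mu_0>0,\ p>1;\qquad \mu_0=0,\ 2<p\le3-\tfrac2d;\qquad \mu_0=0,\ p>2\text{ and all $g_i$ bounded}.
\end{equation}
Set $r=\min\{p,2\}$ and $q=\max\{p,2\}$ if $\mu_0>0$, and $r=q=p$ if $\mu_0=0$. Then
\[
\Phi(\tau):=\mu_0\tau^2+\mu_1\tau^p\ \text{ is comparable to }\ \tau^r+\tau^q,\qquad \mcS(D):D=\Phi(|D|).
\]

Let $\mcV$ be the space of solenoidal fields in $W^{1,q}_{loc}(\bar\Omega)$ that vanish on $\p\Omega$. Let $\mcV_\al$ consist of those with fluxes $\al_i$, and $\mcV_0$ of those with zero fluxes. A \emph{weak solution} of \eqref{sys} is a field $\bv\in\mcV_\al$ such that
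\[
\mcN(\bv;\bphi):=\int_\Omega\big(\mcS(\mcD\bv):\mcD\bphi+(\bv\cdot\nabla\bv)\cdot\bphi\big)\,dx=0
\]
for all $\bphi\in\mcV_0$ with bounded support. As usual, by density it is equivalent to test with solenoidal fields in $C_0^\infty(\Omega)$, and de Rham's theorem supplies the pressure (see \cite[Ch.~III]{Ga}). We call a weak solution \emph{admissible} if, for each $i$,
\begin{equation}\label{growth}
\sup_{t\ge1}\frac{Q_i(t)}{I_i(t)}<\infty,\qquad
Q_i(t)=\int_{\Omega_i\cap\{x_1<t\}}\Phi(|\nabla\bv|)\,dx,\qquad
I_i(t)=\int_0^tg_i(\tau)^{-d(r-1)-1}d\tau .
\end{equation}
Up to constant factors, $Q_i$ and $I_i$ are the quantities so named in \cite{YY}.

\medskip\noindent
{\bf Ladyzhenskaya--Solonnikov Problem I.} {\it Find an admissible solution when $g_i\equiv1$, so that $I_i(t)=t$.}

\medskip\noindent
{\bf Ladyzhenskaya--Solonnikov Problem II.} {\it Find an admissible solution when $\Sigma_i(t)=\{|y|<g_i(t)\}$.}

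\medskip
We work in the general setting, which contains both problems.

\begin{remark}
In \cite{YY}, Problem I is stated under the sole condition $c_1<|\Sigma_i(t)|<c_2$, and the estimates of Lemmas \ref{cell} and \ref{carrier} are then used with constants independent of the slab. Some uniformity of shape is indispensable: if $\Sigma_i(t)$ is a rectangle with sides $t$ and $1/t$, then $\int_{\Sigma_i(t)}|\nabla\bv|^2\ge c\,\al_i^2t^2$. Our assumption on $\psi_i$ serves only to prove these two lemmas, and the theorems hold for any outlets in which the lemmas are valid.
\end{remark}

\begin{remark}
In \cite{YY} the supremum in \eqref{growth} is written over $t>0$, while the estimates proved there concern $t$ away from $0$. By Lebesgue's differentiation theorem, a given solution satisfies both versions or neither, for almost every choice of the section $t=0$.
\end{remark}

\section{Preliminary results}

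Let $L\ge1$ be a Lipschitz constant for all $g_i$. In each outlet put $t_0=0$ and $t_{k+1}=t_k+g_i(t_k)/(2L)$, so that $\frac12\le g_i(t)/g_i(t_k)\le\frac32$ on $[t_k,t_{k+1}]$. The \emph{cells} are the slabs $\om=\Omega_i\cap\{t_k<t<t_{k+1}\}$, of size $g_\om=g_i(t_k)$, and the junction $\Omega_0$, of size $1$. Adjacent cells have comparable sizes, the sizes are bounded below, and $|\om|$ is comparable to $g_\om^d$. We drop the index $\om$ when only one cell is involved.

Fix $\Lambda\ge1$ with $\al\le\Lambda$. Unless stated otherwise, constants $c,C$ depend only on $\Omega,p,\mu_0,\mu_1,\Lambda$ and the Lebesgue exponents involved. They never depend on the cell. The first lemma is classical.

\begin{lemma}\label{cell}
Let $\om$ be a cell and $\bv\in\mcV$. All norms are taken over $\om$.

(i) If $1<\ell\le q$, $1\le j<\infty$ and $\frac1j\ge\frac1\ell-\frac1d$, then
\[
\|\nabla\bv\|_\ell\le C\|\mcD\bv\|_\ell,\qquad \|\bv\|_j\le Cg^{1+\frac dj-\frac d\ell}\|\mcD\bv\|_\ell .
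\]

(ii) $\|\bv/\dist(\cdot,\p\Omega)\|_2\le C\|\nabla\bv\|_2$.

(iii) There is a linear operator $\mathcal B_\om$ such that, for all $1<\ell<\infty$ and all $f\in L^\ell(\om)$ with mean zero, $\mathcal B_\om f\in W^{1,\ell}_0(\om)$, $\dv\mathcal B_\om f=f$ and $\|\nabla\mathcal B_\om f\|_\ell\le C\|f\|_\ell$.
\end{lemma}

\begin{proof}
(i) These are the Korn and Sobolev inequalities for fields vanishing on a piece of the boundary of a Lipschitz domain. They apply directly to $\Omega_0$. On a slab, extend $\bv$ by zero to a circular cylinder of the same height and of radius $Cg$. After scaling by $g$, all these cylinders are congruent.

(ii) For $t\ge-\frac12$ we have $\dist((t,\psi_i(t,\xi)),\p\Omega)\ge c(g_i(t)-|\xi|)$, so Hardy's inequality in the balls $|\xi|<g_i(t)$ applies. In the rest of $\Omega_0$, cut $\bv$ off in the pieces $-\frac12<t<0$ and use Hardy's inequality in $W^{1,2}_0(\Omega_0)$.

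(iii) Such an operator exists on every bounded John domain, with $C$ depending only on $d$, $\ell$ and the John constant \cite[\S5]{DRS}. The slabs are John domains with a common constant, because after scaling they are uniformly bi-Lipschitz images of one cylinder.
\end{proof}

Next we construct the flux carrier.

\begin{lemma}\label{carrier}
For each $\ve\in(0,1]$ there is a smooth field $\ba\in\mcV_\al$ such that, on every cell,
\[
|\ba|+g|\nabla\ba|\le C(\ve)\,\al g^{1-d},\qquad \big\||\ba||\bv|\big\|_2\le C\ve\al\|\nabla\bv\|_2\quad\text{for all }\bv\in\mcV .
\]
The second constant does not depend on $\ve$.
\end{lemma}

\begin{proof}
Let $\rho$ be the regularized distance to $\p\Omega$ \cite[Ch.~VI, \S2]{St}. It is smooth in $\Omega$, comparable to the distance, and $|\nabla^k\rho|\le C\rho^{1-k}$. Interpolating the sizes of the cells gives a smooth function $\hat g$, comparable to $g_\om$ on $\om$, with $|\nabla^k\hat g|\le C\hat g^{1-k}$ for $k=1,2$.

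Join a point of $\Omega_0$ to infinity by curves $\Gamma_i$, polygonal in $\Omega_0$ and equal to $t\mapsto(t,\psi_i(t,0))$ in $\Omega_i$. Let $\mathbf J$ be the vector measure that carries the current $\al_i$ along each $\Gamma_i$. Since $\sum\al_i=0$, we have $\dv\mathbf J=0$ in $\R^d$. Fix $\kappa>0$ so small that $\rho\ge2\kappa\hat g$ on the curves, and that $|\xi|\ge g_i(t)/2$ in the part of the layer $W=\{\rho\le\kappa\hat g\}$ lying in $\Omega_i$. We claim that there is a locally integrable potential $\bb$, smooth off the curves, with
\begin{equation}\label{pot}
\curl\bb=\mathbf J\ \text{ in }\Omega,\qquad |\bb|+\hat g|\nabla\bb|\le C\al\hat g^{2-d}\ \text{ in }W .
\end{equation}
If $d=2$, $\curl$ means the rotated gradient and $\bb$ is the stream function of $\mathbf J$, which is constant on each of the finitely many regions between the curves.

If $d=3$, let $\bb'$ be the Biot--Savart field of $\mathbf J$. Let $\bb_i$ be that of the current $\al_i$ along the Lipschitz graph $t\mapsto(t,\psi_i(\max\{t,0\},0))$, $t\in\R$. The $k$-th derivatives of these fields are $O(\al R^{-1-k})$ at distance $R$ from their currents. In the simply connected outlet $\Omega_i$, the field $\bb'-\bb_i$ is smooth and curl free, so it equals $\nabla f_i$, with $f_i$ vanishing at some point of $\Sigma_i(1)$. Put $\bb=\bb'-\sum_i\nabla(\beta(t)f_i)$, where $\beta$ is smooth, $\beta=0$ for $t\le1$ and $\beta=1$ for $t\ge2$. For $t\ge2$ we have $\bb=\bb_i$, and the bound in \eqref{pot} follows from $|\xi|\ge g_i/2$. The rest of $W$ is bounded and stays away from the currents, so the bound holds there too.

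Now take a smooth function $\eta$ equal to $0$ on $(-\infty,0]$ and to $1$ on $[1,\infty)$, and set
\[
\chi=\eta\big(\ve\log(\kappa\hat g/\rho)\big),\qquad \ba=\curl(\chi\bb).
\]
The function $\chi$ vanishes outside $W$, and $\curl\bb=0$ in $W$. Hence $\ba$ is the product of $\nabla\chi$ and $\bb$, and is supported where $e^{-1/\ve}\kappa\hat g\le\rho\le\kappa\hat g$. There $|\nabla\chi|\le C\ve/\rho$ and $|\nabla^2\chi|\le C/\rho^2$. This gives the first estimate and $|\ba|\le C\ve\al/\rho$, so the second follows from Lemma \ref{cell}(ii). Finally, $\ba-\mathbf J=\curl((\chi-1)\bb)$ and $\chi=1$ near $\p\Omega$, so $\ba$ has the same fluxes as $\mathbf J$.
\end{proof}

If $\mu_0>0$, we fix $\ve$ so small that $\int_\om|\ba||\bv||\nabla\bv|\le\frac{\mu_0}4\|\mcD\bv\|_{2,\om}^2$ for all $\bv\in\mcV$ and all cells. If $\mu_0=0$, we take $\ve=1$. To each cell we attach the quantities
\[
E_\om(\bv)=\int_\om\Phi(|\mcD\bv|),\qquad F_\om(\bv)=E_\om(\bv)+g_\om^{-1}\int_\om|\bv|^3,\qquad m_\om=g_\om^{-d(r-1)} .
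\]
Note that $\|\nabla\bv\|_{\ell,\om}^\ell\le CE_\om(\bv)$ for $r\le\ell\le q$, and that $m_\om$ is comparable to the increment of $I_i$ across $\om$. Thus \eqref{growth} says that in each outlet the partial sums of $E_\om(\bv)$ are bounded by a multiple of those of $m_\om$. Assumption \eqref{range} means that $r\le3-\frac2d$ or the sizes are bounded. Therefore
\begin{equation}\label{Re}
g_\om^{2-2d}\le Cm_\om\le C .
\end{equation}
Finally, put
\[
s=\max\{r,\tfrac32\},\qquad \sigma=\max\{0,\tfrac{(d+2)r}3-d\},\qquad
\dl=\begin{cases}\al^r,&r\le3,\\ \al,&r>3,\end{cases}\qquad \dl_*=\dl+\dl^{3/s}.
\]

\begin{lemma}\label{scale}
On every cell, and for every $\bv\in\mcV$:

(i) $F(\bv)\le E(\bv)+C(g^\sigma E(\bv))^{3/s}$.

(ii) If $E(\bv)\le\la m$, then $F(\bv)\le C(\la+\la^{3/s})m$.

(iii) $F(\ba)\le C\dl m$, and $\int_\om\big(|\mcS(\mcD\bv)||\mcD\ba|+|\ba||\bv||\nabla\bv|\big)\le\frac12E(\bv)+C\dl m$.
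\end{lemma}

\begin{proof}
(i) By Lemma \ref{cell}(i), $g^{-1}\|\bv\|_3^3\le C(g^{(d+2)s/3-d}E)^{3/s}$, and $(d+2)s/3-d\le\sigma$.

(ii) We need $(g^\sigma m)^{3/s}\le Cm$. If $\sigma=0$, this holds because $s<3$ and $m\le C$. If $\sigma>0$, then $s=r$ and $(g^\sigma m)^{3/s}=g^{2-2d}$, so \eqref{Re} applies.

(iii) By Lemma \ref{carrier} and \eqref{Re}, $F(\ba)\le C\al^rm+C\al^3g^{2-2d}\le C\dl m$. By Young's inequality, the first term of the integral is at most $\frac14E(\bv)+CE(\ba)$. If $\mu_0>0$, the second is at most $\frac14E(\bv)$ by the choice of $\ve$. If $\mu_0=0$, it is at most
\[
C\al g^{2-d}\|\mcD\bv\|_2^2\le\tfrac14E(\bv)+Cg^d(\al g^{2-d})^{\frac p{p-2}}\le\tfrac14E(\bv)+C\dl m,
\]
because $\al^{p/(p-2)}\le C\dl$ and, by \eqref{Re}, $g^{2-d}\le Cg^{-d(p-2)}$.
\end{proof}

We shall also use the standard monotonicity inequalities. The quantity $(\mcS(D)-\mcS(D')):(D-D')$ is bounded below by each of
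\begin{equation}\label{mono}
c|D-D'|^q,\qquad \mu_0|D-D'|^2,\qquad\text{and, if $p\ge2$,}\quad \tfrac{\mu_1}2|D|^{p-2}|D-D'|^2 .
\end{equation}

\section{Existence of solutions in bounded truncated domains}

Let $K$ be a finite connected family of cells, and let $\p K$ be the family of cells adjacent to $K$ but not in it. There are at most $N+1$ of them. Let $\zeta$ equal $1$ on $K$ and $0$ outside $K\cup\p K$, and let it pass from $1$ to $0$ as an affine function of $t$ in each cell of $\p K$. If that cell is $\Omega_0$, the passage takes place in the piece $-1<t<0$ of the outlet containing $K$. Then $|\nabla\zeta|\le C/g_\om$ on $\om$.

For $\bu\in\mcV_0$, the function $\bu\cdot\nabla\zeta$ has mean zero on every cell. So we may define
\[
T_K\bu=\zeta\bu-\bz,\qquad \bz=\mathcal B_\om(\bu\cdot\nabla\zeta)\ \text{ on }\om\in\p K,\qquad \bz=0\ \text{ elsewhere}.
\]
The field $T_K\bu$ belongs to $\mcV_0$, has bounded support, and vanishes on every cell on which $\bu$ does. For $\om\in\p K$, the function $h=g^{-1}|\bu|+|\nabla\bz|$ satisfies
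\begin{equation}\label{h}
\|h\|_{\ell,\om}\le Cg^{-1}\|\bu\|_{\ell,\om},\qquad 1<\ell<\infty .
\end{equation}
Let $\bv\in\mcV$. Expanding $\mcN$ and using $-\int(\bv\cdot\nabla\bv)\cdot\bz=\int(\bv\otimes\bv):\nabla\bz$, we obtain
\begin{equation}\label{id}
\Big|\mcN(\bv;T_K\bu)-\int_\Omega\zeta\big(\mcS(\mcD\bv):\mcD\bu+(\bv\cdot\nabla\bv)\cdot\bu\big)\Big|\le C\sum_{\om\in\p K}R_\om(\bv,\bu),
\end{equation}
where
\begin{equation}\label{R}
R_\om(\bv,\bu):=\int_\om\big(|\mcS(\mcD\bv)|+|\bv|^2\big)h\le C\big(F_\om(\bv)+F_\om(\bu)\big).
\end{equation}
The last bound follows from Young's inequality, since \eqref{h} and Lemma \ref{cell}(i) give $\int_\om\Phi(h)\le CE_\om(\bu)$ and $\|h\|_3\le Cg^{-1}\|\bu\|_3$.

\begin{lemma}\label{energy}
There is a constant $A\ge1$ such that $E_\om(\ba)\le A\dl m_\om$ for every cell, and such that for all $\bv\in\mcV_\al$ and all $K$,
\[
2\mcN\big(\bv;T_K(\bv-\ba)\big)\ge\sum_{\om\in K}\big(E_\om(\bv)-A\dl m_\om\big)-A\sum_{\om\in\p K}\big(F_\om(\bv)+\dl m_\om\big).
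\]
\end{lemma}

\begin{proof}
Take $\bu=\bv-\ba$ in \eqref{id}. The integral there equals
\[
\int\zeta\,\Phi(|\mcD\bv|)-\int\zeta\big(\mcS(\mcD\bv):\mcD\ba+(\bv\cdot\nabla\bv)\cdot\ba\big)-\frac12\int|\bv|^2\,\bv\cdot\nabla\zeta .
\]
Estimate the middle term cell by cell with Lemma \ref{scale}(iii). The last term and the right side of \eqref{id} are at most $C\sum_{\p K}(F_\om(\bv)+F_\om(\ba))$ in absolute value, and $F_\om(\ba)\le C\dl m_\om$.
\end{proof}

Let $K_n$ consist of $\Omega_0$ and the first $n$ cells of each outlet. Let $X_n$ be the space of fields in $\mcV_0$ that vanish outside $K_n$, with the $W^{1,q}$ norm.

\begin{theorem}\label{trunc}
For each $n$ there is $\bv^n\in\ba+X_n$ with $\mcN(\bv^n;\bphi)=0$ for all $\bphi\in X_n$.
\end{theorem}

\begin{proof}
By Br\'ezis' theorem, a bounded, coercive, pseudomonotone operator from a separable reflexive Banach space to its dual is onto \cite[Theorem 27.A]{Ze}. Consider $\bu\mapsto\mcN(\ba+\bu;\cdot)$ on $X_n$. Its viscous part is bounded, continuous and monotone. Its convective part takes weakly convergent sequences to strongly convergent ones, because $W^{1,q}$ embeds compactly in $L^4$. Such a sum is bounded and pseudomonotone \cite[Proposition 27.6]{Ze}. For $\bu\in X_n$ we have $T_{K_n}\bu=\bu$, and $\bu=0$ on $\p K_n$. So Lemma \ref{energy} gives $\mcN(\ba+\bu;\bu)\ge c\|\nabla\bu\|_q^q-C(n)$, which is coercivity.
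\end{proof}

Since $T_K$ maps $X_n$ into itself, Lemma \ref{energy} shows that each $\bv^n$, as well as each weak solution of \eqref{sys}, satisfies
\begin{equation}\label{EI}
\sum_{\om\in K}(E_\om-A\dl m_\om)\le A\sum_{\om\in\p K}(F_\om+\dl m_\om)\qquad\text{for every finite connected }K.
\end{equation}

\section{Uniform estimates of weak solutions}

The estimates for $\bv^n$ need no further assumption. To estimate an arbitrary admissible solution, which is needed only for uniqueness, we assume
\begin{equation}\label{U1}
\int_0^\infty g_i(t)^{-1-\sigma}dt=\infty\qquad(1\le i\le N).
\end{equation}
Equivalently, $\sum g_\om^{-\sigma}$ diverges in each outlet.

\begin{theorem}\label{stop}
Let $\bv=\bv^n$, or let \eqref{U1} hold and $\bv$ be an admissible solution. Then, for every finite connected family $K$,
\begin{equation}\label{main}
\sum_{\om\in K}E_\om(\bv)\le C\dl\sum_{\om\in K}m_\om+C\dl_* ,
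\end{equation}
where $C$ is independent of $n$, $\bv$ and $K$. In particular $E_\om(\bv)\le C\dl_*$ for every cell.
\end{theorem}

\begin{proof}
Fix $\la\ge2A\dl$. Call $\om$ \emph{good} if $E_\om\le\la m_\om$, and \emph{bad} otherwise. Let $K^*$ be obtained by adding to $K$ all cells that can be reached from $K$ through bad cells only. Thus the added cells are bad, and the cells of $\p K^*$ are good. We claim that
\begin{equation}\label{star}
\sum_{\om\in K^*}E_\om\le\la\sum_{\om\in K,\ \om\text{ good}}m_\om+C(\la+\la^{3/s})\sum_{\om\in\p K^*}m_\om ,
\end{equation}
with $C$ independent of $\la$. Taking $\la=2A\dl$ and using $m_\om\le C$ then gives \eqref{main}.

\smallskip
{\bf Case I.} \emph{$K^*$ is finite.} This is always so for $\bv^n$, because outside $K_n$ we have $\bv^n=\ba$ and all cells are good. Apply \eqref{EI} to $K^*$. On a bad cell, $E_\om-A\dl m_\om\ge\frac12E_\om$. On a good cell of $K^*$, which necessarily belongs to $K$, we have $E_\om-A\dl m_\om\ge\frac12(E_\om-\la m_\om)$. On $\p K^*$, Lemma \ref{scale}(ii) applies. This proves \eqref{star}.

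\smallskip
{\bf Case II.} \emph{$K^*$ is infinite.} Then $\bv$ is an admissible solution, and in some outlets all cells from a certain point on are bad. Number the cells of such a tail by $k=1,2,\dots$. It suffices to show that $\liminf F_k=0$. Indeed, $\dl m_k\le E_k\le F_k$, so we can cut each tail at cells where $F_k+\dl m_k\to0$, argue as in Case~I, and pass to the limit.

We have $m_k\le Cg_k^{-\sigma}$ and $\sum g_k^{-\sigma}=\infty$. Hence \eqref{growth} implies $\liminf g_k^\sigma E_k<\infty$. By Lemma \ref{scale}(i), $F_k$ is bounded along a subsequence. Apply \eqref{EI} to the cells $1,\dots,k-1$, which are bad, with $k$ in this subsequence. We obtain $\sum E_k<\infty$. Using $\sum g_k^{-\sigma}=\infty$ again, we get $\liminf g_k^\sigma E_k=0$, and so $\liminf F_k=0$.
\end{proof}

The same inequality \eqref{star} gives the natural decay of the local energy, provided the outlets vary slowly where they are wide:
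\begin{equation}\label{U2}
\gamma(G):=\max_i\ \esssup_{\{t:\,g_i(t)\ge G\}}|g_i'(t)|\longrightarrow0\qquad\text{as }G\to\infty .
\end{equation}
The supremum over the empty set is $0$. Thus \eqref{U1} and \eqref{U2} hold automatically when the $g_i$ are bounded, and in particular in Problem~I.

\begin{theorem}\label{local}
Assume \eqref{U1} and \eqref{U2}. If $\al$ is small enough, then every admissible solution satisfies $E_\om(\bv)\le C\dl_*m_\om$ on every cell.
\end{theorem}

\begin{proof}
Take $\Lambda=1$. If all $g_i$ are bounded, this is contained in Theorem \ref{stop}. Otherwise $s<3$, and Theorem \ref{stop} gives $E_\om\le C_1\dl$. We may assume $\dl>0$. Let $G>\max_i\{1,g_i(0)\}$ be a constant to be chosen, and put
\[
\la=\max\{2A,\,C_1G^{d(r-1)}\}\,\dl .
\]
Then all cells of size at most $G$ are good, including $\Omega_0$ and its neighbours. Let $\al$ be so small that $\la\le1$.

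Good cells satisfy the assertion. Let $\om$ be bad and take $K=\{\om\}$. Then $K^*$ is a run of bad cells in one outlet. Let $\bar m$ be the largest value of $m$ on the one or two cells of $\p K^*$. By \eqref{star},
\begin{equation}\label{run}
\la\sum_{\om'\in K^*}m_{\om'}\le\sum_{\om'\in K^*}E_{\om'}\le C_2\la\bar m ,
\end{equation}
with $C_2$ independent of $G$. Each $\om'\in K^*$ has size greater than $G$. So in passing from $\om'$ to a neighbour, $m$ changes by at most $C\gamma(G/3)m_{\om'}$. Walking from $\om$ to the cell where $\bar m$ is attained, and using \eqref{run}, we find
\[
\bar m-m_\om\le C\gamma(G/3)\sum_{\om'\in K^*}m_{\om'}\le CC_2\gamma(G/3)\,\bar m .
\]
Fix $G$ so that $CC_2\gamma(G/3)\le\frac12$. Then $\bar m\le2m_\om$, and \eqref{run} gives $E_\om\le2C_2\la m_\om\le C\dl m_\om$.
\end{proof}

\section{Solvability of Ladyzhenskaya--Solonnikov Problems I and II}

\subsection{Part 1. Existence}

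\begin{theorem}\label{exist}
Assume \eqref{range}. For arbitrary fluxes $\al_i$ with $\sum_i\al_i=0$, system \eqref{sys} has an admissible solution. It satisfies \eqref{main}, and hence $Q_i(t)\le C\dl I_i(t)+C\dl_*$ for all $i$ and $t$. In particular, Problems I and II are solvable.
\end{theorem}

\begin{proof}
By Theorem \ref{stop}, a subsequence of $\bv^n$ converges on every cell to some $\bv\in\mcV_\al$, weakly in $W^{1,q}$ and strongly in $L^q$ and $L^4$. Fix $j$, and for $n>j$ test the equation of $\bv^n$ with $T_{K_j}(\bv^n-\bv)\in X_n$.

In \eqref{id}, the terms $R_\om(\bv^n,\bv^n-\bv)$ tend to zero. This is because $|\mcS(\mcD\bv^n)|+|\bv^n|^2$ is bounded in $L^{q'}$, while $h\to0$ in $L^q$ by \eqref{h}. The convective integral is at most $\|\bv^n\|_4\|\nabla\bv^n\|_2\|\bv^n-\bv\|_4$, with norms over $K_{j+1}$, so it tends to zero as well. Also $\int\zeta\,\mcS(\mcD\bv):\mcD(\bv^n-\bv)\to0$ by weak convergence. Therefore
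\[
\int\zeta\big(\mcS(\mcD\bv^n)-\mcS(\mcD\bv)\big):\mcD(\bv^n-\bv)\longrightarrow0 .
\]
By \eqref{mono}, $\bv^n\to\bv$ strongly in $W^{1,q}$ on $K_j$. Since $j$ is arbitrary, the equation and the estimate \eqref{main} pass to the limit. Applying \eqref{main} to the initial cells of one outlet gives the bound on $Q_i$, and hence \eqref{growth}.
\end{proof}

\begin{remark}
Theorem \ref{exist} contains Theorems 6.1 and 7.3 of \cite{YY}. Conditions (7.7) and (7.15) of that paper, imposed there for $p<\frac{4+2d}{3d}$, are not needed.
\end{remark}

\subsection{Part 2. Uniqueness}

For $\mu_0=0$ the viscosity vanishes where $\mcD\bv=0$, and, as in \cite{MP,DS,YY}, we need a nondegeneracy condition. With $\theta=\frac{dp}{2p-d}$, it reads
\begin{equation}\label{ND}
\big\||\mcD\bv|^{2-p}\big\|_{\theta,\om}\le Mg_\om^{d/p'}\qquad\text{for every cell }\om .
\end{equation}

\begin{theorem}\label{unique}
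Assume \eqref{range}, \eqref{U1} and \eqref{U2}. There are $\al_0,\eta_0>0$ such that the following holds whenever $\al\le\al_0$.

(i) If $\mu_0>0$, the admissible solution is unique.

(ii) If $\mu_0=0$ and an admissible solution $\bv$ satisfies \eqref{ND} with $M\dl_*^{1/p}\le\eta_0$, then $\bv$ is the only admissible solution.
\end{theorem}

\begin{proof}
Take $\Lambda=1$. Let $\bv,\tv$ be admissible solutions, and put
\[
\bw=\bv-\tv\in\mcV_0,\qquad \Delta_\om=\int_\om\big(\mcS(\mcD\bv)-\mcS(\mcD\tv)\big):\mcD\bw .
\]
Theorem \ref{local} applies to both solutions. We first show that, on every cell,
\begin{equation}\label{absorb}
\int_\om|\bw|^2|\nabla\bv|\le\tfrac12\Delta_\om .
\end{equation}

{\bf Case I.} $\mu_0>0$. Let $\ell=\max\{r,d/2\}\in[r,2]$. By Lemma \ref{cell}(i) and \eqref{mono},
\[
\int_\om|\bw|^2|\nabla\bv|\le\|\nabla\bv\|_\ell\|\bw\|_{2\ell'}^2\le C(\dl_*m)^{1/\ell}g^{2-d/\ell}\Delta_\om .
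\]
The factor $m^{1/\ell}g^{2-d/\ell}$ equals $g^{2-d}$ if $\ell=r$, and $m^{2/d}$ if $\ell=d/2$. It is bounded in both cases, so \eqref{absorb} holds for small $\al$.

\smallskip
{\bf Case II.} $\mu_0=0$. Define $\ell\in(1,2)$ by $\frac2\ell=1+\frac1\theta$, that is, $\frac1\ell=\frac1{2p'}+\frac1d$. By Lemma \ref{cell}(i), H\"older's inequality and \eqref{mono},
\[
\|\bw\|_{2p'}^2\le C\|\mcD\bw\|_\ell^2\le C\big\||\mcD\bv|^{2-p}\big\|_\theta\int_\om|\mcD\bv|^{p-2}|\mcD\bw|^2\le CMg^{d/p'}\Delta_\om .
\]
Since $\|\nabla\bv\|_p\le C\dl_*^{1/p}g^{-d/p'}$, the left side of \eqref{absorb} is at most $CM\dl_*^{1/p}\Delta_\om$. So \eqref{absorb} holds for small $\eta_0$.

\smallskip
Now let $K$ be any finite connected family containing $\Omega_0$. Test both equations with $T_K\bw$ and subtract. We have
\[
\bv\cdot\nabla\bv-\tv\cdot\nabla\tv=\bw\cdot\nabla\bv+\tv\cdot\nabla\bw,\qquad
\int\zeta(\tv\cdot\nabla\bw)\cdot\bw=-\frac12\int|\bw|^2\,\tv\cdot\nabla\zeta .
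\]
Hence \eqref{id} and \eqref{absorb} give
\begin{equation}\label{diff}
\sum_{\om\in K}\Delta_\om\le C\sum_{\om\in\p K}P_\om,\qquad P_\om=\Delta_\om+R_\om(\bv,\bw)+R_\om(\tv,\bw).
\end{equation}
By \eqref{R}, Theorem \ref{local} and Lemma \ref{scale}(ii),
\[
P_\om\le C\big(F_\om(\bv)+F_\om(\tv)\big)\le Cm_\om\le C .
\]
So \eqref{diff} shows that the sum of $\Delta_\om$ over all cells is finite.

It follows that $\liminf P_\om=0$ in every outlet. If $g_i$ is unbounded, this is because $\liminf m_\om=0$. If $g_i$ is bounded, then $|\mcS(\mcD\bv)|+|\bv|^2$ is uniformly bounded in $L^{q'}(\om)$, and likewise for $\tv$. Then \eqref{h} and \eqref{mono} give $P_\om\le\Delta_\om+C\Delta_\om^{1/q}\to0$. Choosing $\p K$ along such cells in \eqref{diff}, we obtain $\Delta_\om=0$ for all $\om$. Thus $\bw=0$.
\end{proof}

\begin{remark}
Theorem \ref{unique}(i) contains the case $\mu_0>0$ of Theorems 6.2 and 7.4 of \cite{YY}. For Problem I there is nothing to check. For Problem II, condition (7.50) of \cite{YY} is $|g_i'|g_i^{\bar\sigma}<\tilde\gamma$ with $\tilde\gamma$ small, where $\bar\sigma=\frac{4-d}3$ if $\mu_0>0$ and $\bar\sigma=\frac{(d+2)p}3-d$ if $\mu_0=0$. In both cases $\bar\sigma>0$ and $\bar\sigma\ge\sigma$. So, for any finite $\tilde\gamma$, this condition implies \eqref{U2} and $g_i^{1+\bar\sigma}\le C(1+t)$, and hence \eqref{U1}.
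\end{remark}

\begin{remark}
For $\mu_0=0$, Theorems 6.2 and 7.4 of \cite{YY} assume that some solution satisfies
\begin{equation}\label{pt}
|\mcD\bv|\ge c_0\,g_i(t)^{-\nu}|y|^{\frac1{p-1}} ,
\end{equation}
and their proofs take $\al$ small in terms of $c_0$. In Problem I, $\nu=0$. In Problem II, $d=3$ and $(p-2)(\nu-\frac1{p-1})\le\frac3p-\frac23$.

One has $\theta\frac{p-2}{p-1}<d-1$ for all $p>2$: this reads $p(p-2)<(p-1)^2$ if $d=2$, and $p^2-4p+6>0$ if $d=3$. Hence, on every slab where \eqref{pt} holds, \eqref{ND} holds with $M=Cc_0^{2-p}$, provided that $g_i$ is bounded or $(p-2)(\nu-\frac1{p-1})\le d-2$. This includes both situations above. So Theorem \ref{unique}(ii) gives these results whenever the junction is nondegenerate too, as in \S6 of \cite{YY}, where $\Omega$ is a single pipe.

If \eqref{pt} is assumed only in the outlets, the statements of \cite{YY} still follow, but for a trivial reason. For fixed $c_0$, \eqref{pt} bounds the energy of the first slab from below, while Theorem \ref{stop} bounds it by $C\dl_*$. Hence no admissible solution satisfies \eqref{pt} once $\al$ is small in terms of $c_0$. This is why we have made the relation between $M$ and $\al$ explicit. For $p\le3$ it asks that $M\al$ be small. The Hagen--Poiseuille flow in a straight circular pipe has $M=C\al^{2-p}$, so it meets this requirement for small flux when $2<p<3$.
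\end{remark}

\end{document}
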